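\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Square functions with two general measures]{The local $Tb$ theorem for square functions with two general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the pairs of Radon measures $(\sigma,w)$ on $\R^n$ for which the local $Tb$ theorem for square functions, in its form with test measures, is valid from $L^2(\sigma)$ to $L^2(w)$. The kernels need no continuity in the first variable.

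First, we prove the theorem under a condition which follows from the one-sided Poisson $A_2$ condition, and also from the pivotal condition. Second, we show that this condition is necessary. It reduces to the usual power bound if $\sigma=w$, and to the classical $A_2$ condition if the kernels decay fast enough. Third, for every slower rate of decay we construct an unbounded square function which satisfies the classical $A_2$ condition and the testing condition on indicators.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\sigma$ and $w$ be non-zero Radon measures on $\R^n$. We study the vertical square function
\[
V\nu(x)=\Big(\int_0^\infty|\theta_t\nu(x)|^2\,\frac{dt}{t}\Big)^{1/2},\qquad \theta_t\nu(x)=\int s_t(x,y)\,d\nu(y),
\]
and the least constant $\|V\|$ such that $\|V(f\sigma)\|_{L^2(w)}\le\|V\|\,\|f\|_{L^2(\sigma)}$ for all bounded $f$ with compact support.

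Distances are measured in the maximum norm, so the closed ball $B(x,r)$ is a cube. A cube $Q$ has centre $c_Q$, side length $\ell(Q)$ and Carleson box $\widehat Q=Q\times(0,\ell(Q))$; it need not be open or closed. We fix $m,\alpha>0$ and $0<\gamma\le1$, and write $d=m+\alpha$,
\[
p_t(x)=\frac{t^\alpha}{(t+|x|)^{d}},\qquad P_t\nu=p_t*\nu,\qquad P(Q,\nu)=P_{\ell(Q)}\nu(c_Q).
\]
A \emph{kernel} is a Borel function $s_t(x,y)$ such that
\begin{equation}\label{kernel}
|s_t(x,y)|\le p_t(x-y),\qquad |s_t(x,y)-s_t(x,z)|\le\Big(\frac{|y-z|}{t}\Big)^{\gamma}p_t(x-y),
\end{equation}
the latter for $|y-z|<t/2$. We allow values in a separable Hilbert space. Hence, if $\mu$ satisfies the power bound
\begin{equation}\label{power}
\mu(B(x,r))\lesssim r^m,
\end{equation}
our results include the conical square function, which corresponds to the $L^2(\mu)$-valued kernel $t^{-m/2}1_{B(x,t)}(\cdot)s_t(\cdot,y)$.

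Local $Tb$ theorems go back to Christ \cite{Ch} and, for non-doubling measures, to Nazarov, Treil and Volberg \cite{NTV}. Our starting point is the main theorem of Martikainen, Mourgoglou and Orponen \cite{MMO}. There $\gamma=\alpha$, and $\sigma=w=\mu$ satisfies \eqref{power}. The theorem says that $V$ is bounded if each cube $Q$ supports a function $b_Q$ with $|\int b_Q\,d\mu|\gtrsim\mu(Q)$, $|b_Q|\lesssim1$ and
\[
\iint_{\widehat R}|\theta_t(b_Q\mu)|^2\,d\mu\,\frac{dt}{t}\lesssim\mu(3R)\quad\text{for all cubes }R.
\]
Lacey and Martikainen \cite{LM} replaced these by $L^2$ conditions on $Q$ alone. Martikainen and Mourgoglou \cite{MM} obtained $L^q$ bounds from $L^q$ conditions, $1<q<2$, following Hofmann's work \cite{Ho} on Lebesgue measure. The weakest testing assumptions for square functions that we know of in the literature are those of Martikainen, Mourgoglou and Vuorinen \cite{MMV}. For kernels which are also continuous in $x$, they allow test measures, exceptional sets and weak type bounds, and they only use doubling cubes with small boundary. See \cite{MMP} for a recent counterpart for singular integrals. All of these results concern a single measure with an upper growth bound.

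For two measures, Lacey and Li \cite{LL} characterised the boundedness of the classical $g$-function by testing on indicators and the $A_2$ condition
\[
[\sigma,w]:=\sup_Q\frac{\sigma(Q)w(Q)}{\ell(Q)^{2m}}<\infty
\]
with $m=n$; see also \cite{CLX}. They use a sign property of that particular kernel to obtain a pivotal condition. The two weight local $Tb$ theorems for singular integrals in \cite{SSU,GPSSU} involve energy conditions. For the Riesz transforms there is now a $Tb$ theorem without them, with one positive test function for each measure \cite[Theorem 2.1]{LSSW}.

We ask exactly what the local $Tb$ theorem for general kernels requires of $\sigma$ and $w$. Call a closed cube $Q$ \emph{regular} if $\sigma(Q)>0$ and
\[
\sigma(\{y\in3Q:\dist(y,\partial Q)\le\lambda\ell(Q)\})\le8^{d+3}\lambda\,\sigma(Q),\qquad\lambda>0.
\]
In particular $\sigma(3Q)\lesssim\sigma(Q)$. For $0<\delta\le1/2$, let $\T_\delta(V)$ be the infimum of the numbers $\T$ such that every regular cube $Q$ has a complex measure $\nu_Q$ and a Borel set $E_Q\subset Q$ with the following properties:
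\begin{enumerate}
\item $\spt\nu_Q\subset Q$;
\item $|\nu_Q(A)|\ge\delta\sigma(Q)$ for all Borel sets $A\subset Q$ with $\sigma(E_Q\setminus A)\le\delta\sigma(Q)$;
\item $\|\nu_Q\|\le\delta^{-1}\sigma(Q)$;
\item $\displaystyle\iint_{\widehat Q}\min\big(|\theta_t\nu_Q(x)|,\,P_t(1_{E_Q}\sigma)(x)\big)^2\,dw(x)\frac{dt}{t}\le\T\sigma(Q)$.
\end{enumerate}
For example, let $b_Q$ be supported in $Q$, with $|\int b_Q\,d\sigma|\gtrsim\sigma(Q)$ and $\int|b_Q|^q\,d\sigma\lesssim\sigma(Q)$ for some $q>1$. By H\"older's inequality, $\nu_Q=b_Q\sigma$ and $E_Q=Q$ satisfy (1)--(3) for small $\delta$. So the hypotheses of \cite{MMO} and \cite{LM} give $\T_\delta(V)<\infty$. Those of \cite{MMV} do too, by Remark \ref{MMVrem}.

Let $\A$ be the least constant such that
\begin{equation}\label{cond}
\sum_i w(G_i)P(G_i,1_Q\sigma)^2\le\A\Big(\sigma(Q)+\sum_i\ell(G_i)^mP(G_i,1_Q\sigma)\Big)
\end{equation}
for all cubes $Q$ and all finite families of disjoint cubes $G_i\subset Q$. The following theorem answers our question.

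\begin{thm}\label{main}
\begin{itemize}
\item[(a)] For every kernel and every $0<\delta\le1/2$,
\[
\T_\delta(V)\le\|V\|^2\le C(n,m,\alpha,\gamma,\delta)\big(\A+\T_\delta(V)\big).
\]
\item[(b)] If $\A=\infty$, there are real-valued kernels with $\T_{1/2}(V)\le1$ and $\|V\|$ arbitrarily large.
\end{itemize}
\end{thm}

Without its last sum, \eqref{cond} would be the pivotal condition. With it, the condition can often be checked one cube at a time.

\begin{cor}\label{cor}
We have
\[
[\sigma,w]\lesssim\A\le\sup_Q\ \ell(Q)^{-m}w(Q)P(Q,\sigma).
\]
If $\alpha>m$, then $\A\sim[\sigma,w]$. If $\sigma=w=\mu$, then $\A<\infty$ if and only if \eqref{power} holds.
\end{cor}

Indeed, the upper bound holds term by term, and the lower bound is \eqref{cond} for the family $\{Q\}$. The other claims then follow from $P(Q,\sigma)\lesssim\ell(Q)^{-m}\sum_{k\ge0}2^{-kd}\sigma(2^kQ)$.

So for $\alpha>m$ the classical $A_2$ condition is all that is needed. Part (b) makes real use of test measures, and we do not claim that $\A<\infty$ is necessary if only test functions are admitted. However, the threshold $\alpha>m$ is sharp even for $b_Q=1_Q$.

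\begin{thm}\label{example}
If $\alpha\le m$, there are measures with $[\sigma,w]<\infty$ and a non-negative kernel such that $\|V(1_Q\sigma)\|_{L^2(w)}^2\lesssim\sigma(Q)$ for all cubes $Q$, but $\|V\|=\infty$.
\end{thm}

To prove Theorem \ref{main}(a), we cut the kernel at the scale where the Poisson $A_2$ condition begins to fail. The far part is dominated by a positive operator, which we treat by a level set argument in the manner of Sawyer \cite{Sa}. The main new step is Lemma \ref{osc}, which reduces the near part to a paraproduct without any pivotal condition. From \cite{MMV} we borrow the change of measure and the plan of finding big pieces in regular cubes. That plan rests on the big pieces method of Nazarov, Treil and Volberg and on Tolsa's good lambda method; see \cite{To}.

\section{The local $Tb$ theorem for two measures}\label{suff}

This section contains the proof of Theorem \ref{main}(a). The first inequality follows by taking $\nu_Q=1_Q\sigma$ and $E_Q=Q$. For the second, we multiply $w$ by a constant so that $\A\le1$ and (1)--(4) hold with $\T=1$. Then $[\sigma,w]\lesssim1$, and we must show that $\|V\|\lesssim1$. Decreasing $\gamma$, we may assume that $\gamma\le\alpha/2$. We put $c_0=1-2^{-\alpha/2}$ and agree that $0/0=0$. All functions called $f$ are bounded and compactly supported. We often use Young's inequality in the form
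\begin{equation}\label{young}
\sum_{j\in\Z}\Big(\sum_{l\ge j}2^{-(l-j)\alpha/2}z_l\Big)^2\lesssim\sum_{j\in\Z}z_j^2,\qquad z_l\ge0.
\end{equation}

\subsection{Dyadic grids and a weak type estimate}\label{grids}
We use a standard variant of the one-third trick. Fix an odd integer $M\ge4n/\delta$ and an integer $q$ with $2^q>4M$. Choose integers $b_k$, $k\in\Z$, with $b_0=1$ and $2b_{k+1}\equiv b_k\pmod M$. For each $a=0,\dots,M-1$ the cubes
\[
2^k\Big([0,1)^n+z+\frac{ab_k}{M}(1,\dots,1)\Big),\qquad k\in\Z,\ z\in\Z^n,
\]
form a dyadic grid. The letter $\D$ stands for one of these $M$ grids, and $R^{(k)}$ for the $k$th ancestor of $R\in\D$.

Given $x$ and $\D$, let $S_k\in\D$ be the cube of side $2^{k+q}$ containing $x$. We say that $\D$ \emph{fits} $(x,k)$ if $B(x,2^{k+1})\subset S_k$. At this scale, parallel faces from different grids are at least $2^{k+q}/M>2^{k+2}$ apart. So at most $n$ grids fail to fit a given pair, and any two pairs are fitted by a common grid.

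For $R\in\D$ and $f\ge0$ set
\[
\widetilde w(R)=\ell(R)^{2\alpha}w(R),\qquad\Pi f(R)=\sum_{S\in\D,\ S\supset R}\ell(S)^{-d}\int_Sf\,d\sigma.
\]
Then $\ell(R)^\alpha\Pi f(R)\lesssim P(R,f\sigma)$. We regard $\widetilde w$ as a measure on $\D$. The cubes lying at least $k$ generations below $S$ have total $\widetilde w$-measure $\lesssim2^{-2k\alpha}\widetilde w(S)$.

\begin{lem}\label{weak}
For $f\ge0$ and $\lambda>0$ we have $\lambda^2\widetilde w(\{\Pi f>\lambda\})\lesssim[\sigma,w]\|f\|_{L^2(\sigma)}^2$.
\end{lem}

\begin{proof}
If $\Pi f(R)>\lambda$, then for some $k\ge0$ the cube $R^{(k)}$ belongs to
\[
\mathcal S_k=\Big\{S\in\D:\ell(S)^{-d}\int_Sf\,d\sigma>c_02^{-k\alpha/2}\lambda\Big\}.
\]
For $S\in\mathcal S_k$, Cauchy--Schwarz gives $\lambda^2\widetilde w(S)\lesssim2^{k\alpha}[\sigma,w]\int_Sf^2\,d\sigma$. Multiply by $2^{-2k\alpha}$, and sum over the maximal cubes of $\mathcal S_k$ and then over $k$.
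\end{proof}

\subsection{Splitting the kernel}
Let $\varphi_k(y)=\min(1,(2-2^{-k}|y|)_+)$ and $\Theta_k\rho=2^{-kd}\varphi_k*\rho$. From now on $t$ and $j\in\Z$ are related by $2^{j-1}<t\le2^j$. For a positive measure $\rho$ we have
\begin{equation}\label{poisson}
P_t\rho\sim2^{j\alpha}\sum_{k\ge j}\Theta_k\rho.
\end{equation}
In the rest of the proof $x\in\spt w$, and we often omit $x$ from the notation. Put $w_i(x)=2^{-im}w(B(x,2^{i+q}))>0$. For a large constant $L$, define
\[
h_j(x)=\sup\Big\{k\ge j:\ w_i\,2^{i\alpha}\sum_{l=i}^{k+3}\Theta_l\sigma\le L\ \text{ whenever }j\le i\le k\Big\}.
\]
The value $\infty$ is allowed. Fix an integer $I\ge1$ with $8^I\ge8^d/c_0$. Since $w_i2^{i\alpha}\Theta_l\sigma\lesssim2^{(l-i)(m-\alpha)}$ for $l\ge i$, we can take $L$ so large that $h_j\ge j+3I+3$. One more lower bound on $L$ is imposed in Lemma \ref{far}. The definition gives
\begin{equation}\label{window}
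h_j\le h_{j+1},\qquad w_j\,2^{j\alpha}\sum_{l=j}^{h_j+3}\Theta_l\sigma\le L.
\end{equation}
The near part and the tail of \eqref{poisson} are
\[
N_j\rho=2^{j\alpha}\sum_{k=j}^{h_j}\Theta_k\rho,\qquad T_j\rho=2^{j\alpha}\sum_{k>h_j}\Theta_k\rho.
\]
In particular $N_j\sigma<\infty$. For $\rho\ge0$ we have $\Theta_j\rho\le2^d\Theta_{j+1}\rho$, and so
\begin{equation}\label{step}
N_j\rho\lesssim2^{j\alpha}\sum_{k=j+1}^{h_j}\Theta_k\rho\le N_{j+1}\rho.
\end{equation}

For $k\ge j$, an \emph{$(x,j,k)$-bump} is a scalar function $\phi$ with $|\phi(y)|\le\varphi_k(x-y)$ and $|\phi(y)-\phi(z)|\le(2^{-j}|y-z|)^\gamma$ for all $y,z$. One example is $\varphi_k(x-\cdot)$. The partition of unity $1=\varphi_{j-1}+\sum_{k>j}(\varphi_{k-1}-\varphi_{k-2})$ and \eqref{kernel} give
\[
s_t(x,\cdot)=C\sum_{k\ge j}2^{j\alpha-kd}\phi_k,
\]
where the inner product of $\phi_k$ with any unit vector is an $(x,j,k)$-bump. Let $\theta_t^0$ be the operator obtained by keeping the terms with $k\le h_j$. Then
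\begin{equation}\label{split}
|\theta_t^0\nu|\lesssim N_j|\nu|,\qquad|\theta_t\nu-\theta_t^0\nu|\lesssim T_j|\nu|.
\end{equation}

\subsection{The far part}
This is the only place where we need more of \eqref{cond} than $[\sigma,w]\lesssim1$.

\begin{lem}\label{far}
If $L$ is large enough, then $\int\sum_jT_j(f\sigma)^2\,dw\lesssim\|f\|_{L^2(\sigma)}^2$ for $f\ge0$.
\end{lem}

\begin{proof}
Let $G\subset F$ be cubes of $\D$. Call $G$ \emph{heavy} for $F$ if $w(G)P(G,1_F\sigma)>L_1\ell(G)^m$, where $L_1\ge2$ is a constant. Then $G$ is heavy for all ancestors of $F$, and
\[
\sigma(G)\lesssim\ell(G)^{2m}/w(G)\le L_1^{-2}w(G)P(G,1_F\sigma)^2.
\]
For heavy cubes, the last sum in \eqref{cond} can be absorbed on the left. So we can fix $L_1$ such that the maximal heavy cubes $G_i$ for any $F$ satisfy
\begin{equation}\label{heavy}
\sum_iw(G_i)P(G_i,1_F\sigma)^2\le2\sigma(F),\qquad\sum_i\sigma(G_i)\le\sigma(F)/4.
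\end{equation}
For $R\in\D$, let $R^\sharp$ be the smallest $F$ such that $R$ lies in a heavy cube for $F$. Terms for which $R^\sharp$ does not exist are omitted below.

If $k>h_j(x)$, then $w_i2^{i\alpha}\sum_{l=i}^{k+3}\Theta_l\sigma>L$ for some $i\in[j,k]$. Take a grid fitting $(x,i+q)$ and $(x,k+q)$. If $L$ is large enough, $S_{i+q}$ is heavy for $S_{k+q}$, whence $S_j^\sharp\subset S_{k+q}$. Also $\Theta_k(f\sigma)\lesssim\ell(S_{k+q})^{-d}\int_{S_{k+q}}f\,d\sigma$. Therefore $T_j(f\sigma)\lesssim\sum_\D\ell(S_j)^\alpha\Pi f(S_j^\sharp)$. It now suffices to prove, for every finite $\mathcal R\subset\D$, that
\begin{equation}\label{fardyadic}
\sum_{R\in\mathcal R}\widetilde w(R)\,\Pi f(R^\sharp)^2\lesssim\|f\|_{L^2(\sigma)}^2.
\end{equation}

We first show that
\[
J(F):=\sum_{R\in\mathcal R,\ R^\sharp\subset F}\widetilde w(R)\,\Pi1_F(R^\sharp)^2\lesssim\sigma(F),\qquad F\in\D.
\]
The best constant $J_0$ here is finite by Lemma \ref{weak}, as $\mathcal R$ is finite. Each $R$ in the sum lies in some $G_i$. We have $\Pi1_F(R^\sharp)\le\Pi1_F(G_i)+\Pi1_{G_i}(R^\sharp)$, and the last term is needed only if $R^\sharp\subset G_i$. By \eqref{heavy},
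\[
J(F)\le C\sigma(F)+2\sum_iJ(G_i)\le(C+J_0/2)\sigma(F).
\]
Hence $J_0\lesssim1$.

By monotone convergence, it is enough to prove \eqref{fardyadic} for $f$ supported in a cube $F_0\in\D$, with $\Pi$ replaced by the sum $\Pi'$ over subcubes of $F_0$. Construct the usual principal cubes: $F_0$ is principal, and if $F$ is principal, so are the maximal $S\subset F$ with $\av f_S>2\av f_F$. Here the averages are taken with respect to $\sigma$. The dyadic maximal theorem gives $\sum_F\av f_F^2\sigma(F)\lesssim\|f\|_{L^2(\sigma)}^2$. Put $\pi_F=\Pi'f(F^{(1)})$, so that $\pi_{F_0}=0$, and
\[
g_k=\sup\{\av f_F1_F:\ F\text{ principal},\ 2^{k-1}<\pi_F\le2^{k+1}\},\qquad\sup\emptyset=0.
\]
Each $F$ occurs for at most two $k$, so $\sum_k\|g_k\|_{L^2(\sigma)}^2\lesssim\|f\|_{L^2(\sigma)}^2$.

Suppose that $2^k<\Pi'f(R^\sharp)\le2^{k+1}$. Let $F\supset R^\sharp$ be the smallest principal cube with $\pi_F\le2^{k-1}$. Every smaller principal cube containing $R^\sharp$ occurs in $g_k$. Grouping the cubes $S\supset R^\sharp$ by their smallest principal ancestors, we get
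\[
2^k<2^{k-1}+2\av f_F\Pi1_F(R^\sharp)+2\Pi g_k(R).
\]
So either $\av f_F\Pi1_F(R^\sharp)>2^{k-3}$ or $\Pi g_k(R)>2^{k-3}$. The sum to be estimated is therefore at most a constant times
\[
\sum_F\av f_F^2J(F)+\sum_k4^k\widetilde w(\{\Pi g_k>2^{k-3}\}).
\]
This is $\lesssim\|f\|_{L^2(\sigma)}^2$ by Lemma \ref{weak}.
\end{proof}

\subsection{The oscillation of the near part}
For a Radon measure $\rho$ and $\Lambda>0$, let $\Omega(\rho,\Lambda)$ be the set of pairs $(x,j)$ such that $w_i(x)N_i\rho(x)\le\Lambda$ for all $i\ge j$. The indices $h_j$ are still those defined by $\sigma$. We write $A_jf=N_j(f\rho)/N_j\rho$, and $\av f_S$ now denotes the $\rho$-average.

\begin{lem}\label{osc}
For each $f$ there are functions $O_j\ge0$ with $\int\sum_jO_j^2\,dw\lesssim\Lambda\|f\|_{L^2(\rho)}^2$ such that the following hold at all $(x,j)\in\Omega(\rho,\Lambda)$:
\begin{itemize}
\item[(i)] $|\theta_t^0(f\rho)-A_jf\,\theta_t^0\rho|\le O_j$;
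\item[(ii)] $N_j\rho\,|A_jf-A_{j+1}f|\le O_j$;
\item[(iii)] $2^{j\alpha}|\Theta_j(f\rho)-A_jf\,\Theta_j\rho|\le O_j$;
\item[(iv)] $2^{j\alpha}\Theta_j\rho\,|\av f_{S_j}-A_jf|\le O_j$ for every grid fitting $(x,j)$.
\end{itemize}
\end{lem}

\begin{proof}
We first work in one grid. Call $S\in\D$ \emph{tame} if
\[
\lambda_S:=\frac{w(S)\rho(S)}{\Lambda\ell(S)^{2m}}\le1,
\]
and redefine $\lambda_S=0$ for the other cubes. We claim that there are numbers $u_S$ such that, with $e_S=|\av f_S-u_{S^{(1)}}|$,
\begin{equation}\label{moving}
u_S=(1-\lambda_S)u_{S^{(1)}}+\lambda_S\av f_S,\qquad\sum_{S\in\D}\lambda_S\rho(S)e_S^2\le\|f\|_{L^2(\rho)}^2.
\end{equation}
Set $u_S=0$ for $\ell(S)>2^s$, and use the recursion for the smaller cubes. For these,
\[
\int_S|f-u_{S^{(1)}}|^2\,d\rho-\int_S|f-u_S|^2\,d\rho=\big(1-(1-\lambda_S)^2\big)\rho(S)e_S^2\ge\lambda_S\rho(S)e_S^2.
\]
Summed generation by generation, the left side telescopes, and its total is at most $\|f\|_{L^2(\rho)}^2$. Each $u_S$ is a partial sum of $\sum_{k\ge0}\av f_{S^{(k)}}\lambda_{S^{(k)}}\prod_{i<k}(1-\lambda_{S^{(i)}})$, which converges absolutely. Letting $s\to\infty$ and using Fatou's lemma proves the claim.

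Let $\Delta_R$ be the usual martingale differences for $\rho$, and put
\[
\omega_S=\sum_{i\ge0}2^{-i\gamma}\Big(\sum_{R^{(i)}=S}\|\Delta_Rf\|_{L^2(\rho)}^2\Big)^{1/2},\qquad g_S=\frac{\rho(S)e_S+\rho(S)^{1/2}\omega_S}{\ell(S)^m}.
\]
We set $g_S=0$ instead if $S$ is not tame. Orthogonality gives $\sum_S\omega_S^2\lesssim\|f\|_{L^2(\rho)}^2$. Hence, by \eqref{moving},
\begin{equation}\label{gsum}
\sum_Sw(S)g_S^2\le2\Lambda\sum_S\lambda_S\big(\rho(S)e_S^2+\omega_S^2\big)\lesssim\Lambda\|f\|_{L^2(\rho)}^2.
\end{equation}

Fix $(x,j)\in\Omega(\rho,\Lambda)$. All $S_k$ with $k\ge j$ are tame, because $w(S_k)\le\ell(S_k)^mw_{k+q}$ and $\rho(S_k)\le\ell(S_k)^mN_{k+q}\rho$. For $j\le k\le h_j$ and $c\in\mathbb C$, put
\[
\rho_k=2^{j\alpha}\Theta_k\rho,\qquad X_k(c)=2^{j\alpha-kd}\sup_\phi\Big|\int\phi\,(f-c)\,d\rho\Big|,
\]
where $\phi$ runs over the $(x,j,k)$-bumps. The function $X_k$ is convex and $\rho_k$-Lipschitz.

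Suppose that $\D$ fits $(x,k)$. Then
\[
\int\phi\,(f-\av f_{S_k})\,d\rho=\sum_{R\subset S_k}\int(\phi-\phi(c_R))\Delta_Rf\,d\rho,
\]
and by Cauchy--Schwarz this has modulus $\lesssim2^{(k-j)\gamma}\rho(S_k)^{1/2}\omega_{S_k}$. Since $\gamma\le\alpha/2$,
\[
X_k(\av f_{S_k})+\rho_ke_{S_k}\lesssim2^{-(k-j)\alpha/2}g_{S_k}.
\]
Next, the recursion in \eqref{moving} gives
\[
|\av f_{S_k}-u_{S_j}|\le e_{S_k}+\sum_{i=j}^{k-1}\lambda_{S_i}e_{S_i}.
\]
Finally, for $i\ge j$ we have $h_j\le h_i$ and $w(S_i)N_i\rho\le\Lambda\ell(S_i)^m$, so that
\[
\lambda_{S_i}e_{S_i}\sum_{k=i+1}^{h_j}\rho_k\le2^{-(i-j)\alpha}\lambda_{S_i}e_{S_i}N_i\rho\le2^{-(i-j)\alpha}g_{S_i}.
\]
Combining the last three estimates and summing over the grids, we obtain
\begin{equation}\label{onegrid}
\sum_\D\sum_{\substack{j\le k\le h_j\\ \D\text{ fits }(x,k)}}X_k(u_{S_j})\lesssim Y_j:=\sum_\D\sum_{k\ge j}2^{-(k-j)\alpha/2}g_{S_k}.
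\end{equation}

We now replace $u_{S_j}$, which depends on the grid, by $A_jf$. We may assume that $N_j\rho>0$. Then $A_jf$ is the mean of the numbers $z_l=\Theta_l(f\rho)/\Theta_l\rho$, $j\le l\le h_j$, with weights $\rho_l$. Also $\rho_l|z_l-c|\le X_l(c)$ for all $c$. Hence, for any numbers $c_{kl}$,
\[
N_j\rho\sum_kX_k(A_jf)\le\sum_{k,l}\rho_lX_k(z_l)\le\sum_{k,l}\big(\rho_lX_k(c_{kl})+\rho_kX_l(c_{kl})\big).
\]
Let $c_{kl}$ be the number $u_{S_j}$ of a grid fitting both $(x,k)$ and $(x,l)$. Then \eqref{onegrid} gives
\begin{equation}\label{allgrids}
\sum_{k=j}^{h_j}X_k(A_jf)\lesssim Y_j.
\end{equation}

Put $O_j=C(Y_j+Y_{j+1})$. The integral bound follows from \eqref{young} and \eqref{gsum}. Estimates (i) and (iii) are contained in \eqref{allgrids}, and (iv) follows from (iii) and $X_j(\av f_{S_j})\lesssim g_{S_j}$. For (ii), apply \eqref{allgrids} at both $j$ and $j+1$ to the bumps $\varphi_k(x-\cdot)$, $j<k\le h_j$, and use the first inequality of \eqref{step}.
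\end{proof}

\subsection{Reduction to a paraproduct}
Call $(x,r)$ \emph{dominant} if $2^{r\alpha}\Theta_r\sigma(x)>c_0N_r\sigma(x)$. For such a pair,
\begin{equation}\label{doubling}
\sigma(B(x,2^{r+i}))\le c_0^{-1}2^{id}\,\varphi_r*\sigma(x),\qquad0\le i\le3I+3.
\end{equation}
If $(x,l)$ is not dominant, then $(1-c_0)N_l\sigma\le2^{-\alpha}N_{l+1}\sigma$. Let $j^*=j^*(x)$ be the least $r\ge j$ such that $(x,r)$ is dominant, or $\infty$ if there is none. Then
\begin{equation}\label{decay}
N_j\sigma\le2^{-(l-j)\alpha/2}N_l\sigma\quad\text{for all integers }l\in[j,j^*].
\end{equation}
Let
\[
a_j(x)=\Big(\int_{2^{j-1}}^{2^j}|\theta_t^0\sigma(x)|^2\,\frac{dt}t\Big)^{1/2}\lesssim N_j\sigma(x),
\]
and define a measure on the set of dominant pairs by
\[
\tau(U)=\int\sum_{j:\,(x,j^*)\in U}a_j(x)^2\,dw(x).
\]
By \eqref{decay}, its density with respect to $w$ on the level $r$ is $\lesssim(2^{r\alpha}\Theta_r\sigma)^2$.

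Apply Lemma \ref{osc} with $\rho=\sigma$ and $\Lambda=L$. By \eqref{window}, every pair belongs to $\Omega(\sigma,L)$. Put $\bar f_r=\Theta_r(f\sigma)/\Theta_r\sigma$ and $\bar f_\infty=0$. Telescoping, and using (ii), (iii) and \eqref{decay}, we get
\[
N_j\sigma\,|A_jf-\bar f_{j^*}|\lesssim\sum_{l\ge j}2^{-(l-j)\alpha/2}O_l.
\]
In the case $j^*=\infty$, $N_j\sigma>0$, we used that $|A_lf|\lesssim2^{-lm}\|f\|_{L^1(\sigma)}/N_j\sigma\to0$. Together with \eqref{split}, Lemma \ref{far}, (i) and \eqref{young}, this gives
\begin{equation}\label{para}
\|V(f\sigma)\|_{L^2(w)}^2\lesssim\|f\|_{L^2(\sigma)}^2+\int|\bar f_r(x)|^2\,d\tau(x,r).
\end{equation}

\subsection{Big pieces of regular cubes}
We now use the test measures.

\begin{lem}\label{big}
There is $\epsilon\sim1$ such that every regular cube $Q$ contains a Borel set $E'$ with $\sigma(E')\ge\delta\sigma(Q)/4$ and $\tau(\Sigma)\lesssim\sigma(Q)$, where
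\[
\Sigma=\{(x,r)\text{ dominant}:\ 2^{r+q}\le\epsilon\ell(Q),\ \dist(x,E')<2^{r+1}\}.
\]
\end{lem}

\begin{proof}
Write $\nu=\nu_Q$, $E=E_Q$ and $\rho=\sigma+|\nu|$, so that $\rho(Q)\le2\sigma(Q)/\delta$. Let $f_1,f_2,f_3$ be the densities of $\nu$, $1_E\sigma$ and $|\nu|$ with respect to $\rho$. They are bounded by $1_Q$ in modulus.

Let $Z$ consist of the points $y\in E$ such that $\dist(y,\partial Q)>\epsilon\ell(Q)$ and
\[
|\nu|(B(y,u))\le C\sigma(Q\cap B(y,u))\quad\text{for all }u>0.
\]
By regularity and Besicovitch's covering theorem, we can choose $\epsilon<1$ and $C$ so that $\sigma(E\setminus Z)\le\delta\sigma(Q)/4$. Given a grid, let $U$ be the union of its cubes $S\subset Q$ with $|\nu(S)|<\delta\sigma(S)$. Let $U'$ be the union of its cubes $S\subset Q$ with $\sigma(E\cap S)<\delta^2\rho(S)/8$. Summing over maximal cubes gives $|\nu(U)|<\delta\sigma(Q)$ and $\sigma(E\cap U')\le\delta\sigma(Q)/4$. By (2), the first inequality forces $\sigma(E\setminus U)>\delta\sigma(Q)$. So $Z_\D=Z\setminus(U\cup U')$ has measure at least $\delta\sigma(Q)/2$.

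Let $E'$ be the set of points lying in more than $n$ of the sets $Z_\D$. Then $M\delta\sigma(Q)/2\le M\sigma(E')+n\sigma(Q)$, and so $\sigma(E')\ge\delta\sigma(Q)/4$.

Fix $(x,r)\in\Sigma$ and $j$ with $j^*=r$. Pick $y\in E'\cap B(x,2^{r+1})$ and a grid which fits $(x,r)$ and has $y\in Z_\D$. The cube $S=S_r$ contains $x$ and $y$, lies in $Q$, and has $\sigma(S)>0$. With $c=\delta^3/16$, its $\rho$-averages therefore satisfy $|\av{f_1}_S|\ge2c$ and $\av{f_2}_S\ge2c$. Since $y\in Z$, we also have
\begin{equation}\label{above}
\Theta_k|\nu|(x)\le2^{-kd}|\nu|(B(y,2^{k+2}))\lesssim\Theta_{k+3}(1_Q\sigma)(x),\qquad k\ge r.
\end{equation}
Call $i\in[j,r]$ \emph{accretive} if $|A_if_1|\ge c$ and $A_if_2\ge c$. For such $i$,
\begin{equation}\label{accr}
N_i\rho\le c^{-1}N_i(1_E\sigma).
\end{equation}
By \eqref{window}, \eqref{above} and \eqref{accr}, we have $w_iN_i\rho\le\Lambda$ if $i\ge r$ or $i$ is accretive, where $\Lambda\sim1$. By \eqref{step}, the same holds if $i+1$ is accretive, after increasing $\Lambda$. Apply Lemma \ref{osc} with this $\Lambda$ to $f_1,f_2,f_3$, and let $O_l$ be the sum of the three resulting functions. Then $\int\sum_lO_l^2\,dw\lesssim\sigma(Q)$.

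\emph{Case 1: some $i\in[j,r]$ is not accretive.} Take the largest such $i$. Then $(x,i)\in\Omega(\rho,\Lambda)$. For $f=f_1$ or $f=f_2$,
\[
c\le|A_if-\av f_S|\le\sum_{l=i}^{r-1}|A_lf-A_{l+1}f|+|A_rf-\av f_S|.
\]
Multiply by $N_j\sigma$. Using \eqref{decay}, $\sigma\le\rho$, the dominance of $(x,r)$, and parts (ii) and (iv) of Lemma \ref{osc}, we get
\[
a_j\lesssim N_j\sigma\lesssim\sum_{l\ge j}2^{-(l-j)\alpha/2}O_l.
\]

\emph{Case 2: every $i\in[j,r]$ is accretive.} Now $(x,j)\in\Omega(\rho,\Lambda)$. We apply Lemma \ref{osc}(i) first to $f_3$, noting that $\sigma=\rho-f_3\rho$, and then to $f_1$. With \eqref{split} this gives
\[
|\theta_t^0\sigma|\le|\theta_t^0\rho|+O_j\lesssim|\theta_t^0\nu|+O_j\lesssim|\theta_t\nu|+T_j|\nu|+O_j.
\]
We claim that $T_j|\nu|\lesssim T_j(1_Q\sigma)$. Starting from $i=h_j+1$, divide the indices $k>h_j$ into consecutive intervals $[i,h_i]$ for as long as $i\le r$. On each of these intervals use \eqref{accr}. The remaining indices exceed $r$, so \eqref{above} applies to them. This proves the claim.

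By \eqref{accr} and \eqref{poisson}, we also have $|\theta_t^0\sigma|\lesssim N_j\rho\lesssim P_t(1_E\sigma)$. Hence
\[
|\theta_t^0\sigma|\lesssim\min\big(|\theta_t\nu|,P_t(1_E\sigma)\big)+T_j(1_Q\sigma)+O_j,
\]
and here $(x,t)\in\widehat Q$.

Insert the bounds from the two cases into the definition of $\tau(\Sigma)$. The lemma follows from \eqref{young}, Lemma \ref{far} and assumption (4).
\end{proof}

\subsection{The Carleson property of $\tau$}
We pass from big pieces to a full estimate by an argument of John--Nirenberg type.

\begin{lem}\label{carleson}
For every Borel set $U$ of dominant pairs,
\[
\tau(U)\lesssim\sigma\big(\{y:|x-y|<2^{r+1}\text{ for some }(x,r)\in U\}\big).
\]
\end{lem}

\begin{proof}
Suppose first that $(x,r)$ is dominant and $|x-y|<2^{r+1}$. We show that there is a regular cube $Q$ centred at $y$ with $2^r\le\ell(Q)\lesssim2^r$. By \eqref{doubling} and the choice of $I$,
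\[
\sigma(B(y,8^I2^{r+2}))\le8^{I(d+1)}\sigma(B(y,2^{r+2})).
\]
So some $u=8^i2^{r+2}$, $0\le i<I$, satisfies $0<\sigma(B(y,8u))\le8^{d+1}\sigma(B(y,u))$. Apply the weak $(1,1)$ maximal inequality on $\R$ to the image of $\sigma|_{B(y,8u)}$ under $z\mapsto|z-y|$. It gives $v\in[u,2u]$ with
\[
\sigma\big(\{z\in B(y,8u):\big||z-y|-v\big|\le\eta\}\big)\le\frac{8\eta}{u}\sigma(B(y,8u)),\qquad\eta>0.
\]
Then $Q=B(y,v)$ is regular.

We may assume that $U$ is bounded in $\R^n\times\Z$. Put
\[
H_r(y)=\int_{U\cap(\R^n\times\{r\})}\frac{\varphi_r(x-y)}{\varphi_r*\sigma(x)}\,d\tau(x,r),\qquad H=\sum_rH_r.
\]
Then $\tau(U)=\int H\,d\sigma$, and it suffices to bound this by $C\sigma(\{H>0\})$. On the level $r$ we have $d\tau/(\varphi_r*\sigma)\lesssim2^{-2rm}\sigma(B(x,2^{r+1}))\,dw(x)$. Since $[\sigma,w]\lesssim1$, it follows that $H_r\lesssim1$ and that $H_r$ has Lipschitz constant $\lesssim2^{-r}$.

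If $Q$ is regular, Lemma \ref{big} gives
\[
\int_{E'}\sum_{2^r\le\ell(Q)}H_r\,d\sigma\le C\sigma(Q)+\tau(\Sigma)\lesssim\sigma(Q).
\]
So $\sum_{2^r\le\ell(Q)}H_r\lesssim1$ on a subset of $Q$ of measure at least $\delta\sigma(Q)/8$.

Let $K$ be a large constant, $\lambda\ge0$ and $H(y)>\lambda+K$. Take the largest $r$ with $\sum_{i\ge r}H_i(y)>\lambda+K/2$. Then $H_r(y)>0$, so there is a regular cube $Q$ centred at $y$ as above. On $Q$ we have $|\sum_{i\ge r}H_i-\lambda-K/2|\le C$, with $C$ independent of $K$. For a suitable $K\sim1$ we conclude that
\[
\sigma(Q\cap\{\lambda<H\le\lambda+K\})\ge\delta\sigma(Q)/8.
\]
Besicovitch's covering theorem now yields $\sigma(\{H>\lambda+K\})\lesssim\sigma(\{\lambda<H\le\lambda+K\})$. Summing over $\lambda=0,K,2K,\dots$ finishes the proof.
\end{proof}

Let $M_\sigma$ be the centred maximal operator, which is bounded on $L^2(\sigma)$. If $(x,r)$ is dominant and $|x-y|<2^{r+1}$, then \eqref{doubling} gives $|\bar f_r(x)|\lesssim M_\sigma f(y)$. Applying Lemma \ref{carleson} to the level sets of $|\bar f_r(x)|$, we obtain
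\[
\int|\bar f_r(x)|^2\,d\tau(x,r)\lesssim\|M_\sigma f\|_{L^2(\sigma)}^2\lesssim\|f\|_{L^2(\sigma)}^2.
\]
In view of \eqref{para}, Theorem \ref{main}(a) is proved.

\begin{rem}\label{MMVrem}
The theorem contains the $L^2$ conclusion of \cite[Theorem 1.6]{MMV}. There $\sigma=w=\mu$ satisfies \eqref{power}, $\gamma=\alpha$, and the kernel is also H\"older continuous in $x$. The test measure $\nu=\nu_Q$ satisfies $\nu(Q)=\mu(Q)$, $\|\nu\|\lesssim\mu(Q)$, and $|\nu|(A)\le\mu(Q)/32$ whenever $\mu(A)\le\epsilon_0\mu(Q)$. The truncation $V_Q\nu$ to $t<\ell(Q)$ obeys a weak type bound on $Q\setminus U_Q$, where $|\nu|(U_Q)\le\mu(Q)/16$. Let
\[
E_Q=\Big\{y\in Q\setminus U_Q:\ V_Q\nu(y)+\sup_{r>0}r^{-m}|\nu|(B(y,r))\le C\Big\}.
\]
For large $C$ we have $\mu(Q\setminus(U_Q\cup E_Q))\le\epsilon_0\mu(Q)/2$, so (2) holds for small $\delta$.

To check (4), fix $x\in Q$ and put $r=\dist(x,E_Q)$. For $t\le2r$ we have $P_t(1_{E_Q}\mu)(x)\lesssim(t/r)^\alpha$. For $y\in E_Q$ and $t>2|x-y|$ we have $|\theta_t\nu(x)-\theta_t\nu(y)|\lesssim(|x-y|/t)^\alpha$. Letting $|x-y|\to r$, we see that the $t$-integral in (4) is bounded uniformly in $x$.
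\end{rem}

\section{The local $Tb$ theorem fails if $\A=\infty$}

Here we prove Theorem \ref{main}(b). Assume that $\|V\|\le\mathcal N<\infty$ for all real kernels with $\T_{1/2}(V)\le1$. We show that $\A<\infty$, and we let constants depend on $\mathcal N$. Multiplying the kernel by a small number, we see that $\|V\|\lesssim1$ whenever $\T_{1/2}(V)\lesssim1$ and \eqref{kernel} holds up to a constant. We always take $E_Q=Q$ and a measure $\nu_Q\ge1_Q\sigma$ on $Q$ of mass at most $2\sigma(Q)$. Then (1)--(3) hold with $\delta=1/2$.

\subsection{The $A_2$ condition}
Let $G$ be a cube of side $\ell$. Take a $C/\ell$-Lipschitz function $\phi$ with values in $[-1,1]$ which equals $1$ on $G$, equals $-1$ on $\partial B(c_G,\ell)$, and vanishes outside $B(c_G,2\ell)$. Let $s_t(x,y)=\ell^{-m}1_G(x)1_{(2\ell,4\ell]}(t)\phi(y)$.

Condition (4) is trivial unless $Q$ meets $G$ and $\ell(Q)>2\ell$. In that case $\phi$ takes both values $\pm1$ on $Q$. Adding to $1_Q\sigma$ a point mass of size at most $\sigma(Q)$, we can then arrange that $\int\phi\,d\nu_Q=0$. So $\T_{1/2}(V)=0$, and applying $V$ to $1_G\sigma$ gives $[\sigma,w]\lesssim1$.

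We record a consequence: for regular $Q$,
\begin{equation}\label{boundary}
\iint_{\widehat Q\cap\{\dist(x,\partial Q)\le t\}}P_t(1_Q\sigma)(x)^2\,dw(x)\frac{dt}t\lesssim\sigma(Q).
\end{equation}
Indeed, $P_t(1_Q\sigma)(x)\lesssim\sum_{k\ge0}2^{-k\alpha}D(x,2^kt)$, where $D(x,u)=u^{-m}\sigma(Q\cap B(x,u))$. By Minkowski's inequality it suffices to estimate
\[
\int_0^\infty\int_{\{x\in Q:\,\dist(x,\partial Q)\le u\}}D(x,u)^2\,dw(x)\frac{du}u.
\]
For $u>\ell(Q)$ the inner integral is $\lesssim(\ell(Q)/u)^{2m}\sigma(Q)$. For $u\le\ell(Q)$, Fubini's theorem and $[\sigma,w]\lesssim1$ bound it by $C\sigma(\{y\in Q:\dist(y,\partial Q)\le2u\})\lesssim u\sigma(Q)/\ell(Q)$. This proves \eqref{boundary}.

\subsection{Cancelling the tails by point masses}
Let $\psi_G(y)=(1+|y-c_G|/\ell(G))^{-d}$, so that $\ell(G)^mP(G,\rho)=\int\psi_G\,d\rho$.

\begin{lem}\label{thin}
Let $G_1,\dots,G_N$ be disjoint cubes, and let $E$ be a bounded Borel set on which $\sum_i\psi_{G_i}\le1$. Then $\sum_iw(G_i)P(G_i,1_E\sigma)^2\lesssim\sigma(E)$.
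\end{lem}

\begin{proof}
Let $G_i$ have centre $c_i$ and side $\ell_i$, ordered so that $\ell_1\ge\ell_2\ge\cdots$. Put
\[
k_i=\frac{\psi_{G_i}}{2(1+\psi_{G_1}+\dots+\psi_{G_i})^2},\qquad\chi_i(y)=(1-2|y-c_i|/\ell_i)_+.
\]
Then $\sum_ik_i\le\frac12\int_0^\infty(1+u)^{-2}\,du=\frac12$ everywhere, and $k_i\ge\psi_{G_i}/8$ on $E$. By the ordering, $\log k_i$ is $3d/\ell_i$-Lipschitz. Define
\[
s_t(x,y)=\ell_i^{-m}\big(k_i(y)-\chi_i(y)\big)\quad\text{for }(x,t)\in W_i:=G_i\times(\ell_i/2,\ell_i],
\]
and $s_t(x,y)=0$ elsewhere. Then \eqref{kernel} holds up to a constant.

Let $Q$ be regular. The operator $\mathcal K\rho=\sum_{c_i\in Q}(\int k_i\,d\rho)\delta_{c_i}$ on finite measures is positive and has norm at most $1/2$. So $\nu_Q=\sum_{l\ge0}\mathcal K^l(1_Q\sigma)$ is admissible, and $\nu_Q=1_Q\sigma+\mathcal K\nu_Q$.

If $c_i\in Q$, this identity gives $\theta_t\nu_Q=-\ell_i^{-m}\int_Q\chi_i\,d\sigma$ on $W_i$. These regions contribute at most $\sum_iw(G_i)\ell_i^{-2m}\sigma(Q\cap G_i)^2\lesssim\sigma(Q)$ to (4). If $c_i\notin Q$, then $\dist(x,\partial Q)\le t$ on $W_i\cap\widehat Q$, and \eqref{boundary} applies. Thus $\T_{1/2}(V)\lesssim1$, and so $\|V\|\lesssim1$.

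Now apply $V$ to $1_E\sigma$. The terms with $\chi_i$ contribute $\lesssim\sigma(E)$, as above, and the lemma follows.
\end{proof}

\subsection{Proof of \eqref{cond}}
Fix a cube $Q$, and write $\sigma_0=1_Q\sigma$ and $\mu_G=w(G)P(G,\sigma_0)^2$. It suffices to find $K\lesssim1$ such that $\sum_G\mu_G\lesssim\sigma(Q)$ for every finite family of disjoint cubes with
\begin{equation}\label{violate}
\mu_G>K\int\psi_G\,d\sigma_0.
\end{equation}

We use the grids of Section \ref{grids}, with $\delta=1/2$, and write $\pi=\Pi1_Q$. Let $2^{j-1}<\ell(G)\le2^j$. For each $k\ge j$, some grid fits both $(c_G,j)$ and $(c_G,k)$. By \eqref{poisson}, one of the grids therefore has a cube $R_G\supset G$ with $\ell(R_G)\sim\ell(G)$ and $P(G,\sigma_0)\sim\ell(G)^\alpha\pi(R_G)$. After dividing the family into $M$ parts, we may assume that the grid is the same for all $G$. By disjointness,
\[
\sum_{G:\,R_G=R}\mu_G\lesssim\widetilde w(R)\pi(R)^2.
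\]

Let $G^*\supset R_G$ be the largest dyadic cube with $\pi(G^*)\ge\pi(R_G)/3$. The cubes $S$ with $R_G\subset S\subset G^*$ supply more than two thirds of the sum $\pi(R_G)$. So Lemma \ref{weak}, applied to $1_{Q\cap G^*}$, gives $\mu_G\le C_1\sigma_0(G^*)$. Let $\Lambda$ be the least constant such that
\[
\sum_{G^*\subset F}\mu_G\le\Lambda\sigma_0(F),\qquad F\in\D.
\]
We claim that $\Lambda\le K/4$ implies $\Lambda\le C_2$, with $C_2$ independent of $K$.

Fix $F$ and let $E=\{y\in F\cap Q:\sum_{G^*\subset F}\psi_G(y)\le1\}$. By \eqref{violate}, $\sigma_0(F\setminus E)\le\sigma_0(F)/4$. Let $F_i$ be the maximal dyadic cubes $S\subset F$ with $\sigma_0(S\setminus E)>\sigma_0(S)/2$. Then $\sum_i\sigma_0(F_i)\le\sigma_0(F)/2$. We divide the cubes $G$ with $G^*\subset F$ into three classes.
\begin{itemize}
\item[(i)] $G^*$ lies in some $F_i$. This class contributes at most $\Lambda\sigma_0(F)/2$.
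\item[(ii)] The cubes $S$ with $R_G\subset S\subset G^*$ which lie in no $F_i$ supply at least a third of $\pi(R_G)$. Then $\Pi1_E(R_G)\ge\pi(R_G)/6$, so $P(G,\sigma_0)\lesssim P(G,1_E\sigma)$. By Lemma \ref{thin}, this class contributes $\lesssim\sigma_0(F)$.
\item[(iii)] Otherwise, for some $i$ we have $R_G\subset F_i\subsetneq G^*$ and $\Pi1_{Q\cap F_i}(R_G)>\pi(R_G)/3$. Here $\pi(F_i)\le\pi(R_G)\le3\pi(F_i)$. By Lemma \ref{weak}, this class contributes at most a constant times
\[
\sum_i\pi(F_i)^2\,\widetilde w\big(\{\Pi1_{Q\cap F_i}>\pi(F_i)/3\}\big)\lesssim\sigma_0(F).
\]
\end{itemize}
Thus $\Lambda\le\Lambda/2+C$, and the claim follows.

Take $K=4(C_1+C_2)$ and build up the family one cube at a time. Each new cube increases $\Lambda$ by at most $C_1$, so the claim gives $\Lambda\le C_2$ at every stage. Summing over the maximal cubes $G^*$, we get $\sum_G\mu_G\le C_2\sigma(Q)$. This proves Theorem \ref{main}(b).

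\section{$V$ can be unbounded despite $A_2$ and testing on indicators}

We turn to Theorem \ref{example}. Since $p_t$ decreases as $\alpha$ increases, we may take $\alpha=m$ and $\gamma=1$. All measures will live on the first coordinate axis, which we identify with $\R$. Let $C_*$ be a large constant depending on $m$ and $n$. A \emph{configuration} is a triple $(\sigma,w,s)$ with the following properties:
\begin{itemize}
\item $\sigma$ and $w$ are finitely supported in $[0,1]$, each has mass less than $2$, and $[\sigma,w]\le C_*$;
\item $s\ge0$ is a kernel which vanishes unless $x\in[0,1]$, $|y|\le1$ and $t_0\le t\le1$, for some $t_0>0$;
\item $\|V\|>0$, and for some $T<C_*$ we have $\|V(1_I\sigma)\|_{L^2(w)}^2\le T\sigma(I)$ for all intervals $I$.
\end{itemize}
One example is $\sigma=\delta_0$, $w=\delta_1$ and $s_t(x,y)=c1_{\{1\}}(x)1_{[1/2,1]}(t)(1-|y|)_+$ with $c$ small.

\begin{lem}\label{iterate}
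There is $c=c(m,n)>0$ such that for every configuration there is another one with $\|V'\|^2\ge\|V\|^2+c$.
\end{lem}

\begin{proof}
We choose first a large integer $K$, then a small $\beta\le2^{-K-3}$, and last a large integer $N$. In particular, $\eta=1/(KN)$ is to satisfy $\eta^{1/(2m)}\le\beta$.

\emph{The measures.} Let $\kappa_k=2^{-2mk}/\sum_{l=1}^K2^{-2ml}$. Start from $[0,1]$ with mass $1$. An interval $J$ with left endpoint $a_J$ has the children
\[
J_k=a_J+|J|\,[2^{-k},2^{-k}+\beta],\qquad k=1,\dots,K,
\]
and $J_k$ receives the fraction $\kappa_k$ of the mass of $J$. Let $\sigma_0$ place the mass of each interval of generation $N$ at its left endpoint. From now on $J$ runs over the generations $0,\dots,N-1$.

The intervals $G_J=a_J+|J|\,[0,\eta^{1/(2m)}]$ are disjoint and miss $\spt\sigma_0$. Put $\Phi_J(x)=a_J+|G_J|x$ and $\omega_J=|J|^{2m}/\sigma_0(J)$, and define
\[
\sigma'=\sigma_0+\sum_J\eta\sigma_0(J)\,(\Phi_J)_*\sigma,\qquad w'=\sum_J\omega_J\,(\Phi_J)_*w.
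\]
Then $\sigma'(J)\le(1+2/K)\sigma_0(J)<2\sigma_0(J)$. Since $\sum_k\omega_{J_k}=\omega_J\beta^{2m}\sum_k\kappa_k^{-1}$, we also have $w'(J)<2\omega_J$ for small $\beta$.

Because $\eta\sigma_0(J)\omega_J=|G_J|^{2m}$, the copy on each $G_J$ has the same $A_2$ constant as $(\sigma,w)$. Consider an interval $I$ with $w'(I)>0$ such that $I\cap\spt(\sigma'+w')$ lies in no single $G_J$. Let $J$ be the smallest interval of the construction containing this set. Then $I$ meets at least two of $G_J,J_1,\dots,J_K$. If $J_k$ is the rightmost of those it meets, then $|I|\ge2^{-k-2}|J|$ and $\sigma'(I)\lesssim2^{-2mk}\sigma_0(J)$. So $\sigma'(I)w'(I)\lesssim|I|^{2m}$, and $[\sigma',w']\le C_*$.

\emph{The kernel.} Let $f\ge0$ be a unit vector of $L^2(\sigma)$ at which $\|V\|$ is attained. The function $u(x,t)=\theta_t(f\sigma)(x)/\|V\|$ is bounded and non-negative. The functions $u_J(x,t)=\omega_J^{-1/2}u(\Phi_J^{-1}x,t/|G_J|)$ are disjointly supported unit vectors of $L^2(dw'\,dt/t)$. Put
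\[
\zeta(y)=K^{-1}|y|^{-2m}(\varphi_{-1}-\varphi_{-K-1})(y),\qquad\zeta_J(y)=\frac{\zeta((y-a_J)/|J|)}{(N\sigma_0(J))^{1/2}}.
\]
For $x\in G_J$ let
\[
s'_t(x,y)=|G_J|^{-m}s_{t/|G_J|}(\Phi_J^{-1}x,\Phi_J^{-1}y)+u_J(x,t)\zeta_J(y),
\]
and let $s'_t(x,y)=0$ for all other $x$. The first term acts only on $\sigma'|_{G_J}$, and it has the same norm and testing constant as $s$. The second acts only on $\sigma'|_J$.

The second term is supported where $t_0|G_J|\le t\le|G_J|$ and $|y-a_J|\ge4|G_J|$. It is at most
\[
\|u\|_\infty K^{-1/2}|G_J|^m|y-a_J|^{-2m},
\]
and its $y$-gradient obeys the same bound times $C/|y-a_J|$. So it satisfies \eqref{kernel} if $K$ is large in terms of $\|u\|_\infty$ and $t_0$. The $y$-supports of the two terms are more than $t$ apart. Hence $s'$ satisfies \eqref{kernel} too.

\emph{The norm.} Let $b_J=\int\zeta_J\,d\sigma_0$. Each of the $K$ children of $J$ contributes a comparable amount, and
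\[
b_J\sim\int\zeta_J\,d\sigma'\sim(\sigma_0(J)/N)^{1/2}.
\]
Thus $b^2:=\sum_Jb_J^2\sim1$. Let $f_J$ be the copy of $f$ on $G_J$, normalised in $L^2(\sigma')$, and put
\[
f'=b1_{\spt\sigma_0}+\|V\|\sum_J\frac{b_J}bf_J.
\]
Then $\|f'\|_{L^2(\sigma')}^2=b^2+\|V\|^2$. By positivity, $\theta'_t(f'\sigma')\ge(b^2+\|V\|^2)\sum_J(b_J/b)u_J$. Hence $\|V'\|^2\ge b^2+\|V\|^2$.

\emph{The testing condition.} For an interval $I$, put $v_J=\int_I\zeta_J\,d\sigma'$. Then
\[
\|V'(1_I\sigma')\|_{L^2(w')}^2\le\sum_J\big((T\sigma'(I\cap G_J))^{1/2}+v_J\big)^2.
\]
Since $\sum_{J\subset I}\sigma_0(J)\le N\sigma_0(I)$, the intervals $J\subset I$ contribute at most $(4T/K+C)\sigma_0(I)$. For $K\ge4C_*$ this is at most $C'\sigma_0(I)$, where $C'$ does not depend on $C_*$.

The other intervals $J$ which meet $I$ contain an endpoint of $I$. They form at most two chains, along which $\sigma_0(J)$ decreases geometrically. Summing over them,
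\[
\sum v_J^2\lesssim_K\frac1N\sum\frac{\min(\sigma'(I),2\sigma_0(J))^2}{\sigma_0(J)}\lesssim_K\frac{\sigma'(I)}N.
\]
As $\sigma'(I)=\sigma_0(I)+\sum_J\sigma'(I\cap G_J)$, the new testing constant is at most $\max(C',T)+O_K(N^{-1/2})$. This is less than $C_*$ if $C_*>C'$ and $N$ is large.
\end{proof}

By the lemma there are configurations $(\sigma_i,w_i,s_i)$, $i\ge1$, with norms tending to infinity. Translate the $i$th one by $4^i$, and add up the measures and the kernels. The translated $s_i$ acts only on the translated $\sigma_i$, so the testing condition persists and $\|V\|=\infty$. An interval which meets several configurations, the last being the $i$th, has length $\gtrsim4^i$, and both of its measures are at most $2i$. So $[\sigma,w]<\infty$, and Theorem \ref{example} follows.

\begin{thebibliography}{GPSSU}

\bibitem[CLX]{CLX} M. Cao, K. Li and Q. Xue, \emph{A characterization of two weight norm inequality for Littlewood--Paley $g_\lambda^*$-function}, arXiv:1504.07850.

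\bibitem[Ch]{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990), 601--628.

\bibitem[GPSSU]{GPSSU} C. Grigoriadis, M. Paparizos, E. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \emph{A two weight local $Tb$ theorem for $n$-dimensional fractional singular integrals}, arXiv:2011.05637.

\bibitem[Ho]{Ho} S. Hofmann, \emph{A local $Tb$ theorem for square functions}, Proc. Sympos. Pure Math. 79 (2008), 175--185.

\bibitem[LL]{LL} M. Lacey and K. Li, \emph{Two weight norm inequalities for the $g$ function}, arXiv:1309.5839.

\bibitem[LM]{LM} M. Lacey and H. Martikainen, \emph{Local $Tb$ theorem with $L^2$ testing conditions and general measures: Square functions}, arXiv:1308.4571.

\bibitem[LSSW]{LSSW} J. Li, E. Sawyer, C.-Y. Shen and B. Wick, \emph{Quadratic testing for the Hilbert transform and the Riesz transforms}, arXiv:2612.37913.

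\bibitem[MM]{MM} H. Martikainen and M. Mourgoglou, \emph{Boundedness of non-homogeneous square functions and $L^q$ type testing conditions with $q\in(1,2)$}, arXiv:1401.5457.

\bibitem[MMO]{MMO} H. Martikainen, M. Mourgoglou and T. Orponen, \emph{Square functions with general measures II}, arXiv:1305.6865.

\bibitem[MMV]{MMV} H. Martikainen, M. Mourgoglou and E. Vuorinen, \emph{A new approach to non-homogeneous local $Tb$ theorems}, arXiv:1511.00528.

\bibitem[MMP]{MMP} A. Merlo, M. Mourgoglou and C. Puliatti, \emph{Local $Tb$ theorems with applications to the Neumann problem and caloric measure}, arXiv:2610.40135.

\bibitem[NTV]{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{Accretive system $Tb$-theorems on nonhomogeneous spaces}, Duke Math. J. 113 (2002), 259--312.

\bibitem[Sa]{Sa} E. Sawyer, \emph{A characterization of two weight norm inequalities for fractional and Poisson integrals}, Trans. Amer. Math. Soc. 308 (1988), 533--545.

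\bibitem[SSU]{SSU} E. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \emph{A two weight local $Tb$ theorem for the Hilbert transform}, arXiv:1709.09595.

\bibitem[To]{To} X. Tolsa, \emph{Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on--Zygmund theory}, Progress in Mathematics 307, Birkh\"auser, 2014.

\end{thebibliography}

\end{document}
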